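\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\R}{\mathbb R}
\newcommand{\Haus}{\mathscr H}
\newcommand{\Adm}{\mathscr A}
\newcommand{\Res}{\mathscr R}
\newcommand{\Light}{\mathscr S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\cO}{\overline\Omega}
\newcommand{\norm}[1]{\lVert#1\rVert}

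\title{\textbf{Capillary space-like graphs over convex domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the prescribed Lorentzian mean curvature equation with a capillary boundary condition has a weak solution on every bounded convex domain of $\R^m$, for all integrable data satisfying the compatibility condition. The same holds for measure data that vanish on $\Haus^{m-1}$-null sets, and for all measure data if $m=2$. For $m\ge3$ the dimension $m-1$ is optimal. The solution is uniformly space-like and of class $W^{2,2}$ if the mean curvature is in $L^q$, $q>m$, and the capillary datum is Lipschitz and supported where the boundary is $C^3$ and positively curved. No smallness is assumed. Convexity is necessary: on every non-convex $C^2$ domain, the free boundary problem has no weak solution for some smooth compatible mean curvature.
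\end{abstract}

\section{Introduction}

\subsection*{Main results}
Let $\Omega\subset\R^m$, $m\geq2$, be a bounded Lipschitz domain with exterior unit normal $n$. We study the problem
\begin{equation}\label{eq:problem}
-\div\Bigg(\frac{Du}{\sqrt{1-|Du|^2}}\Bigg)=\rho\quad\text{in }\Omega,\qquad
\frac{Du\cdot n}{\sqrt{1-|Du|^2}}=\psi\quad\text{on }\del\Omega.
\end{equation}
As in \cite{M1}, we call $u\in W^{1,\infty}(\Omega)$ a \emph{weak solution} if $|Du|<1$ a.e., the \emph{tilt function} $w_u\doteq(1-|Du|^2)^{-1/2}$ belongs to $L^1(\Omega)$, and
\begin{equation}\label{eq:weak}
\int_\Omega w_uDu\cdot D\eta\,dx=\int_\Omega\rho\eta\,dx+\int_{\del\Omega}\psi\eta\,d\Haus^{m-1}
\end{equation}
for all $\eta\in C^1(\cO)$. By mollification, \eqref{eq:weak} then holds for all Lipschitz $\eta$. Constant test functions force the data to be \emph{compatible}:
\begin{equation}\label{eq:comp}
\int_\Omega\rho\,dx+\int_{\del\Omega}\psi\,d\Haus^{m-1}=0.
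\end{equation}
On convex domains this is the only obstruction.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^m$ be a bounded convex domain, and let $\rho\in L^1(\Omega)$ and $\psi\in L^1(\del\Omega)$ satisfy \eqref{eq:comp}.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:problem} has a weak solution $u$, unique up to an additive constant.
\item[(ii)] Let $\Gamma\subseteq\del\Omega$ be a compact set, possibly empty, near which $\del\Omega$ is of class $C^3$ and has positive principal curvatures. If $\rho\in L^q(\Omega)$ for some $q>m$, and $\psi$ is Lipschitz with $\spt\psi\subseteq\Gamma$, then $u\in W^{2,2}(\Omega)$ and
\[
\norm{w_u}_{L^\infty(\Omega)}+\norm{D^2u}_{L^2(\Omega)}\leq C\big(m,q,\Omega,\Gamma,\norm\rho_{L^q(\Omega)},\norm\psi_{\Lip(\del\Omega)}\big).
\]
\end{enumerate}
\end{thm}

In particular, (ii) applies to $\psi=0$ on any bounded convex domain, and to any Lipschitz $\psi$ on a uniformly convex $C^3$ domain. Convexity cannot be dropped, even for $\psi=0$ and smooth $\rho$.

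\begin{thm}\label{thm:nonconvex}
Let $\Omega\subset\R^m$ be a bounded $C^2$ domain which is not convex. There is $\rho\in C_c^\infty(\Omega)$ with zero mean such that \eqref{eq:problem} with $\psi=0$ has no weak solution.
\end{thm}

Thus a bounded $C^2$ domain is convex if and only if \eqref{eq:problem} is solvable for all compatible data.

The case $\psi=0$, $\rho\in L^\infty(\Omega)$ of Theorem \ref{thm:main} is the main theorem of Maniscalco's paper \cite{M1}, which leaves open the extension to other capillary data and other domains. The closest result to ours is his subsequent work \cite{M2}, where existence is proved when $\Omega$ is a \emph{ball}, using its rotational symmetries. There he obtains (ii) for bounded $\rho$ and Lipschitz $\psi$. He also obtains weak solutions for $(\rho,\psi)\in L^2\times W^{1,2}$, for $(\rho,\psi)\in L^{m-1}\times L^{m-1}$ if $m\ge3$, and for a class of measures if $m=2$. For the flow with prescribed contact angle over strictly convex two-dimensional domains, see \cite{CHMX}.

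The theory of the Dirichlet problem goes back to Bartnik and Simon \cite{BS}, who treated bounded $\rho$. For rough sources, on domains and on $\R^m$, we refer to Byeon, Ikoma, Malchiodi and Mari \cite{BIMM} and to De Filippis and Mingione \cite{DM}. Their solvability theorems require $\rho$ to be locally square integrable, at least outside a compact $\Haus^1$-null set. On $\R^m$, the tilt bound for $q>m$ is due to Haarala \cite{Ha} and to Bonheure and Iacopetti \cite{BI}, and was extended to the Lorentz endpoint in \cite{DM}. No such bound holds for $q<m$, as is seen from a radial function with $w_uDu=x|x|^{-1-\eps}$ near the origin.

\subsection*{Relevance in Physics and Geometry}
The graph of a smooth solution of \eqref{eq:problem} is a space-like hypersurface of Minkowski space with mean curvature $-\rho$. It meets the cylinder $\R\times\del\Omega$ at a hyperbolic angle $\gamma$ given by $\sinh\gamma=-\psi$. A bound on $w_u$ keeps the tangent planes away from the light cone, and the graph is then called \emph{uniformly space-like}.

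In Born--Infeld electrostatics, $u$ is the potential of a volume charge $\rho$ and a surface charge $\psi$, and $w_u\in L^1$ means that the energy is finite. Here one also wants to allow concentrated charges. We therefore consider finite signed Borel measures $\mu$ on $\cO$ with $\mu(\cO)=0$, and we define a \emph{weak solution with datum $\mu$} by replacing the right-hand side of \eqref{eq:weak} with $\int\eta\,d\mu$.

\subsection*{Light segments and measure data}
Let $\Omega$ be convex. The only candidate for a solution is the maximizer $u$ of
\[
I_\mu(u)\doteq\int_\Omega\sqrt{1-|Du|^2}\,dx+\int_{\cO}u\,d\mu
\]
in the set $\Adm(\Omega)$ of $1$-Lipschitz functions on $\cO$. A closed segment $\overline{xy}\subset\cO$ with $x\neq y$ is a \emph{light segment} if $|u(x)-u(y)|=|x-y|$. We write $\Light_u$ for the union of all light segments, including those in $\del\Omega$. Interior light segments do not occur for data in $L^{m-1}$ \cite{DM,M2}. They do occur below this exponent, and then adding point charges at their ends gives a maximizer which is not a weak solution \cite[Corollary 1.10]{BIMM}. We show that solvability can fail only if both the positive and the negative part of $\mu$ charge $\Light_u$, and that $\Light_u$ is always small.

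\begin{thm}\label{thm:measure}
Let $\Omega\subset\R^m$ be a bounded convex domain, let $\mu$ be a finite signed measure on $\cO$ with $\mu(\cO)=0$, and let $u$ maximize $I_\mu$. Then
\begin{enumerate}
\item[(a)] $\Haus^{m-1}(\Light_u)=0$;
\item[(b)] if $\mu^+(\Light_u)=0$ or $\mu^-(\Light_u)=0$, then $u$ is a weak solution with datum $\mu$.
\end{enumerate}
In particular, $u$ is a weak solution if one of $\mu^+,\mu^-$ vanishes on $\Haus^{m-1}$-null sets. If $m=2$, it is a weak solution for every $\mu$.
\end{thm}

For $m\ge3$ the dimension $m-1$ cannot be lowered, see Proposition \ref{prop:example}.

\subsection*{Sketch of the proofs and an open question}
To prove Theorem \ref{thm:measure} we work directly on the maximizer, without approximating the data. The difference between the two sides of \eqref{eq:weak} is a linear functional of $\eta$ which attains its norm at $u$. We evaluate it on $u-u_\theta$, where $u_\theta$ is the largest $(1-\theta)$-Lipschitz function below $u$. As $\theta\to0$, the quotient $(u-u_\theta)/\theta$ tends to zero outside $\Light_u$, and the error term is controlled by a tail of the convergent integral $\int w_u$.

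For the gradient estimate, the difficulty is that the conormal derivative of $w_u$ involves $D^2u(n,n)$ when $\psi\ne0$. We replace $1-|Du|^2$ by a comparable function, which on $\spt\psi$ depends only on the tangential gradient. A correction built from the second fundamental form of $\del\Omega$ cancels the largest error terms. Positive curvature confines the remaining ones to a boundary layer of thickness $w_u^{-2}$, where they act like a bounded surface density. A De Giorgi iteration then applies. Theorem \ref{thm:nonconvex} follows from a Pohozaev-type inequality valid for all weak solutions.

We do not know whether the bound in Theorem \ref{thm:main}(ii) persists on smooth convex domains whose principal curvatures are allowed to vanish on $\spt\psi$. Existence and uniqueness in that case are covered by (i).

\section{The variational problem}\label{sec:var}

\subsection{The setting}
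Throughout the paper we abbreviate
\[
w\doteq w_u,\qquad v\doteq\sqrt{1-|Du|^2},\qquad\sigma\doteq wDu.
\]
We omit $dx$ and $d\Haus^{m-1}$ when no confusion can arise. Where $|Du|<1$ we have $w^2=1+|\sigma|^2$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:fenchel}
\sigma\cdot z+\sqrt{1-|z|^2}\ \le\ w\ =\ \sigma\cdot Du+v\qquad\text{for all }z\in\R^m,\ |z|\le1.
\end{equation}

In this section $\Omega$ and $\mu$ are as in Theorem \ref{thm:measure}. The functional $I_\mu$ is invariant under addition of constants and upper semicontinuous on $\Adm(\Omega)$ under uniform convergence. It therefore has a maximizer, by the Ascoli--Arzel\`a theorem. The maximizer is unique up to constants because $z\mapsto\sqrt{1-|z|^2}$ is strictly concave. A weak solution $u$ is a maximizer, as one sees by testing the equation with $\zeta-u$, $\zeta\in\Adm(\Omega)$, and using \eqref{eq:fenchel}. In particular, weak solutions are unique up to constants.

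\subsection{Properties of the maximizer}
The first lemma is known for the entire and Dirichlet problems \cite{BDP,BIMM}. We include the short proof.

\begin{lem}\label{lem:residual}
Let $u$ maximize $I_\mu$. Then $|Du|<1$ a.e., $w\in L^1(\Omega)$, and the linear functional
\[
\Res(\eta)\doteq\int_{\cO}\eta\,d\mu-\int_\Omega\sigma\cdot D\eta,\qquad\eta\in\Lip(\cO),
\]
satisfies $|\Res(\zeta)|\le\Res(u)$ for every $\zeta\in\Adm(\Omega)$. Hence $u$ is a weak solution if and only if $\Res(u)\le0$.
\end{lem}
\begin{proof}
For $\zeta\in\Adm(\Omega)$ and $t\in(0,1]$ put $v_t\doteq(1-|(1-t)Du+tD\zeta|^2)^{1/2}$. By maximality,
\[
\int_\Omega\frac{v_t-v}{t}\le\int_{\cO}(u-\zeta)\,d\mu.
\]
By concavity, the integrand on the left is at least $-1$ and increases as $t\downarrow0$. For $\zeta=0$ its limit is $w-v$ where $|Du|<1$, and $+\infty$ where $|Du|=1$. Monotone convergence gives the first two assertions. For general $\zeta$ the limit is then $\sigma\cdot(Du-D\zeta)$ a.e., so $\Res(\zeta)\le\Res(u)$. The same holds for $-\zeta$.
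\end{proof}

For $x\in\cO$ define
\[
\ell(x)\doteq\max\big\{|x-y|\ :\ y\in\cO,\ u(x)-u(y)=|x-y|\big\}.
\]
This function is non-negative, bounded and upper semicontinuous, and it vanishes outside $\Light_u$. The next estimate is the key to existence. The reduction to finitely many star-shaped cells in Step 2 is modelled on an argument for transport densities, see \cite{Sa}.

\begin{prop}\label{prop:defect}
If $u$ maximizes $I_\mu$, then $\displaystyle\Res(u)\le\int_{\cO}\ell\,d\mu$.
\end{prop}
\begin{proof}
\emph{Step 1: the test function.} For $\theta\in(0,\frac12)$ set
\[
u_\theta(x)\doteq\min_{y\in\cO}\big(u(y)+(1-\theta)|x-y|\big),\qquad U\doteq\{x\in\Omega: u_\theta(x)<u(x)\}.
\]
Then $u_\theta\le u$, and
\[
\frac{u(x)-u_\theta(x)}\theta=\max_{y\in\cO}\Big(|x-y|-\frac{u(y)+|x-y|-u(x)}\theta\Big)\in[\ell(x),\diam\Omega].
\]
At a maximum point $y_\theta$, the numerator on the right lies in $[0,\theta\diam\Omega]$. So every limit point $y$ of $y_\theta$ as $\theta\to0$ satisfies $u(x)-u(y)=|x-y|$. It follows that
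\begin{equation}\label{eq:toell}
(u-u_\theta)/\theta\to\ell\qquad\text{boundedly and at every point of }\cO.
\end{equation}

Since $u_\theta$ is $(1-\theta)$-Lipschitz, Lemma \ref{lem:residual} gives $\Res(u_\theta)\le(1-\theta)\Res(u)$. Moreover $Du_\theta=Du$ a.e.\ in $\Omega\setminus U$, while $\sigma\cdot(Du_\theta-Du)\le v$ a.e.\ by \eqref{eq:fenchel}. Therefore
\begin{equation}\label{eq:defect1}
\theta\Res(u)\le\Res(u-u_\theta)\le\int_{\cO}(u-u_\theta)\,d\mu+\int_Uv.
\end{equation}

\emph{Step 2: the last integral is $o(\theta)$.} Let $K_\theta\doteq\{x\in\Omega:|Du|\ge1-2\theta\}$. We claim that
\begin{equation}\label{eq:claim}
\int_Uv\le m2^m\sqrt{2\theta}\,|K_\theta|.
\end{equation}
Take a dense sequence $\{y_i\}$ in $\Omega$ and put $c_i(x)\doteq u(y_i)+(1-\theta)|x-y_i|$, so that $u_\theta=\inf_ic_i$. Fix $N$. For $i\le N$, let $C_i$ be the set of $x\in\Omega$ for which $i$ is the least index realizing $\min_{j\le N}c_j(x)$, and let $U_i\doteq C_i\cap\{c_i<u\}$. The cells $C_i$ partition $\Omega$. When $x$ moves straight towards $y_i$, it stays in $\Omega$ by convexity, $c_i$ decreases at rate $1-\theta$, and no $c_j$ decreases faster. Thus $C_i$ is either empty or star-shaped with respect to $y_i$.

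Consider a ray $r\mapsto y_i+r\omega$, $|\omega|=1$, which meets $U_i$, and let $R$ be the supremum of the $r$ for which $y_i+r\omega\in U_i$. The portion $0<r<R$ of the ray lies in $C_i$, and $u(y_i+R\omega)-u(y_i)\ge(1-\theta)R$. Hence, along almost every such ray,
\[
\int_0^R(1-|Du|)\,dr\le\theta R.
\]
Since $v^2\le2(1-|Du|)$, the Cauchy--Schwarz inequality gives $\int_0^Rv\,dr\le\sqrt{2\theta}R$. By Chebyshev's inequality, the set of $r\in(0,R)$ with $y_i+r\omega\in K_\theta$ has measure at least $R/2$. The integral of $r^{m-1}$ over this set is therefore at least $(R/2)^m/m$, and we obtain
\[
\int_0^Rv\,r^{m-1}dr\le\sqrt{2\theta}R^m\le m2^m\sqrt{2\theta}\int_0^R\mathbf 1_{K_\theta}\,r^{m-1}dr.
\]
Integration in $\omega$ yields $\int_{U_i}v\le m2^m\sqrt{2\theta}\,|K_\theta\cap C_i|$. Now sum over $i\le N$. The set $\bigcup_{i\le N}U_i=\{\min_{i\le N}c_i<u\}$ increases to $U$ as $N\to\infty$, which proves \eqref{eq:claim}.

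On $K_\theta$ we have $v\le2\sqrt\theta$, so $|K_\theta|\le2\sqrt\theta\int_{K_\theta}w$. As $w\in L^1(\Omega)$, we get $|K_\theta|\to0$ and
\[
\frac1\theta\int_Uv\le m2^{m+2}\int_{K_\theta}w\longrightarrow0\qquad\text{as }\theta\to0.
\]
To conclude, divide \eqref{eq:defect1} by $\theta$ and use \eqref{eq:toell}.
\end{proof}

\subsection{The size of the set of light segments}
The next result does not use maximality. We only need the case $s=1$. For $1\le s<m-1$ and functions on $\R^m$, the weaker conclusion $\Haus^{m-s/2}(\Light_u)=0$ is in \cite[Section 1.3]{DM}, where the case $s=m-1$ can also be found.

\begin{prop}\label{prop:size}
Let $u\in\Adm(\Omega)$ and $1\le s\le m-1$. If $w\in L^s(\Omega)$, then $\Haus^{m-s}(\Light_u)=0$.
\end{prop}
\begin{proof}
Fix $a>0$. Let $\mathcal F$ be the set of pairs $(z,e)$ such that
\[
|e|=1,\qquad z\pm2ae\in\cO,\qquad u(z+2ae)-u(z-2ae)=4a,
\]
and let $\Light^a$ be the union of the corresponding light segments. Since $\Light_u=\bigcup_k\Light^{1/k}$, it suffices to treat $\Light^a$. This set is compact. It is also Lebesgue null, because $|Du|=1$ at each point of $\Light^a\cap\Omega$ where $u$ is differentiable. Below, $c$ and $C$ denote positive constants depending on $a,s,\Omega$.

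\emph{Step 1: a lower bound on tubes.} Fix a ball $B=B_{r_0}(x_0)\subset\Omega$ and put $R_0\doteq\diam\Omega$. For $0<\eps<\min\{\frac12,\frac a{2R_0}\}$ and $(z,e)\in\mathcal F$, let
\[
T(z,e)\doteq\big\{z+te+\eps(x-z)\ :\ |t|<a/2,\ x\in B,\ (x-x_0)\cdot e=0\big\}.
\]
This is a cylinder of height $a$ and radius $\eps r_0$, with axis parallel to $e$. It is contained in $\Omega$ by convexity, since its points can be written as $(1-\eps)(z+\frac t{1-\eps}e)+\eps x$.

If $z+te+y\in\cO$ with $|t|\le a$ and $y\perp e$, comparison with the values of $u$ at $z\pm2ae$ gives
\[
|u(z+te+y)-u(z)-t|\le\frac{|y|^2}{2a}.
\]
So $u$ increases by at least $a-\eps^2R_0^2/a$ along each segment of length $a$ in $T(z,e)$ parallel to $e$. On almost every such segment the mean of $v^2$ is then at most $C\eps^2$, and by Jensen's inequality the mean of $w^s$ is at least $c\eps^{-s}$. Hence
\[
\int_{T(z,e)}w^s\ge c\,\eps^{m-1-s}.
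\]

\emph{Step 2: covering.} Choose a maximal family of pairwise disjoint tubes $T(z_i,e_i)$, $i=1,\dots,N$. They lie within distance $\eps R_0$ of the compact null set $\Light^a$, so Step 1 gives
\begin{equation}\label{eq:count}
N\eps^{m-1-s}\longrightarrow0\qquad\text{as }\eps\to0.
\end{equation}
Let $(z,e)\in\mathcal F$. Its tube meets some $T(z_i,e_i)$, so there are points $x=z+te$ and $x'=z_i+t'e_i$ with $|t|,|t'|<a/2$ and $|x-x'|\le2\eps R_0$. We use a standard estimate for transport rays (cf.\ \cite{CFM}):
\begin{align*}
4a&=\big[u(x+ae)-u(x'-ae_i)\big]+\big[u(x'+ae_i)-u(x-ae)\big]\\
&\le|a(e+e_i)+(x-x')|+|a(e+e_i)-(x-x')|\le2\sqrt{a^2|e+e_i|^2+|x-x'|^2}.
\end{align*}
Equivalently, $a|e-e_i|\le|x-x'|$. Thus the segment associated with $(z,e)$ lies within distance $8\eps R_0$ of $\{z_i+te_i:|t|\le4a\}$. Consequently $\Light^a$ is covered by $CN/\eps$ balls of radius $C\eps$, and \eqref{eq:count} gives $\Haus^{m-s}(\Light^a)=0$.
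\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Part (a) follows from Lemma \ref{lem:residual} and Proposition \ref{prop:size}. If $\mu^+(\Light_u)=0$, Proposition \ref{prop:defect} gives $\Res(u)\le\int\ell\,d\mu^+=0$, so $u$ is a weak solution. If $\mu^-(\Light_u)=0$, apply this to $-u$ and $-\mu$. For $m=2$, part (a) forces $\Light_u=\varnothing$.
\end{proof}

\section{Gradient estimates}\label{sec:grad}

In this section $\Omega$ is smooth, bounded and convex, and $d\doteq\dist(\cdot,\del\Omega)$. Where $d$ is smooth we put
\[
n\doteq-Dd,\qquad P\doteq I-n\otimes n,\qquad S\doteq Dn=-D^2d,
\]
with the convention $(a\otimes b)_{ij}=a_ib_j$. Then $S\ge0$ and $Sn=0$, and on $\del\Omega$ the matrix $S$ is the second fundamental form.

\begin{ass}\label{ass}
We are given $q\in(m,\infty)$, $\Lambda\ge1$, $\rho\in C^\infty(\cO)$, $\psi\in C^\infty(\R^m)$ and $\chi\in C^\infty(\R^m;[0,1])$ such that:
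\begin{enumerate}
\item[(1)] $\Omega$ contains a ball of radius $1/\Lambda$, and $\diam\Omega\le\Lambda$;
\item[(2)] $\chi=1$ on $\spt\psi$, $\ |\psi|+|D\psi|+|D\chi|\le\Lambda$, and $\norm\rho_{L^q(\Omega)}\le\Lambda$;
\item[(3)] $d$ is smooth near $\cO\cap\spt\chi$, and on this set
\[
|S|+|DS|\le\Lambda,\qquad S\ge\Lambda^{-1}P,\qquad 2dS\le P.
\]
\end{enumerate}
\end{ass}

If $\psi=0$ one may take $\chi=0$, and then (3) is void. Our goal is the following estimate.

\begin{thm}\label{thm:apriori}
Under Assumption \ref{ass}, let $u\in C^\infty(\cO)$ solve \eqref{eq:problem} with $|Du|<1$ on $\cO$. Then
\[
\sup_\Omega w+\norm{D^2u}_{L^2(\Omega)}\le C(m,q,\Lambda).
\]
\end{thm}

For the rest of the section $u$ is such a solution, normalized to have zero mean, so that $|u|\le\Lambda$. We write $\Gamma_\psi\doteq\del\Omega\cap\spt\psi$. All constants depend only on $m,q,\Lambda$.

By (1) and convexity, the Sobolev constants of $\Omega$ are under control. Moreover, for Lipschitz $\eta$ and $\delta>0$,
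\begin{equation}\label{eq:trace}
\int_{\del\Omega}|\eta|+\frac1\delta\int_{\Omega\cap\{d\le\delta\}}|\eta|\le C\norm\eta_{W^{1,1}(\Omega)}.
\end{equation}
Indeed, let $x_0$ be the centre of the ball in (1). For $0\le t\le1/(2\Lambda)$, the field $x-x_0$ has normal component at least $1/(2\Lambda)$ on the boundary of the convex set $\Omega\cap\{d>t\}$. Apply the divergence theorem to $|\eta|(x-x_0)$ on these sets, and then the coarea formula. For $\delta>1/(2\Lambda)$ the bound on the second term is trivial.

Testing the equation with $u$ and using $\sigma\cdot Du=w-v$, we also get
\begin{equation}\label{eq:energy}
\int_\Omega w\le C.
\end{equation}

\subsection{Intrinsic geometry of space-like graphs}
Write $p\doteq Du$. The metric of the graph is $g=I-p\otimes p$, with inverse $g^{-1}=I+\sigma\otimes\sigma$. Dots, single bars and $\div$ are always Euclidean, while
\[
\norm X^2\doteq gX\cdot X,\qquad\nabla f\doteq g^{-1}Df.
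\]
The Jacobian matrix of a field $X$ is $(DX)_{ij}=\del_jX_i$. The shape operator and the mean curvature are
\begin{equation}\label{eq:A}
A\doteq D\sigma=wg^{-1}D^2u=wD^2u+w^3\,p\otimes(D^2u\,p),\qquad H\doteq\tr A=-\rho.
\end{equation}
The operator $A$ is self-adjoint for $g$, and we set $\norm A^2\doteq\tr(A^2)$. The eigenvalues of $g$ are $1$ and $w^{-2}$, the latter in the direction of $p$. This gives the following inequalities, which we use without further mention:
\begin{gather*}
\norm X\le|X|\le w\norm X,\qquad\norm{g^{-1}X}\le w|X|,\qquad\norm\sigma=w\norm p\le1,\\
|Df|\le\norm{\nabla f},\qquad|X\cdot Df|\le\norm X\norm{\nabla f},\\
\norm{AX}\le\norm A\norm X,\qquad w|D^2u|\le\norm A,\qquad|A|\le Cw\norm A.
\end{gather*}

Since $\del_iA_{ij}=\del_jH$, every smooth vector field $X$ satisfies
\begin{equation}\label{eq:div}
\div(AX-HX)=\tr(A\,DX)-H\div X.
\end{equation}
If $X$ is tangent to $\del\Omega$ at some point, differentiating $\sigma\cdot n=\psi$ along $X$ gives there
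\begin{equation}\label{eq:bdry}
(AX-HX)\cdot n=X\cdot D\psi-SX\cdot\sigma.
\end{equation}
No derivative of $H$ appears on the right of \eqref{eq:div}. Identities of this kind are classical on convex domains \cite{Gr}. Cianchi and Maz'ya \cite{CM} integrate them over level sets of the gradient to obtain Lipschitz bounds under homogeneous boundary conditions.

\subsection{An integral inequality}
For a Lipschitz function $\varphi$ put
\[
J(\varphi)\doteq\int_\Omega\big(\norm{\nabla\varphi}^2+\varphi^2H^2\big).
\]

\begin{lem}\label{lem:stab}
For every Lipschitz $\varphi$,
\begin{equation}\label{eq:reilly}
\int_\Omega\varphi^2\norm A^2+\int_{\Gamma_\psi}\varphi^2w^2\le CJ(\varphi)+C\int_\Omega\varphi^2w^2+C\int_{\Gamma_\psi}\varphi^2.
\end{equation}
Moreover, there is a constant $W_0$ with the following property. If $W\ge W_0$ and $W/2\le w\le2\Lambda W$ on $\{\varphi\neq0\}$, then
\begin{equation}\label{eq:stab}
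\int_\Omega\varphi^2\norm A^2+W^2\int_{\Gamma_\psi}\varphi^2\le CJ(\varphi).
\end{equation}
\end{lem}
\begin{proof}
The field $X\doteq\sigma-\psi n$ is smooth on $\cO$, with $\norm X\le C$ and $|DX-A|\le C$. By \eqref{eq:div},
\[
\div(AX-HX)\ge\norm A^2-H^2-Cw\norm A-C|H|\ge\tfrac12\norm A^2-CH^2-Cw^2.
\]
On $\del\Omega$ the field $X$ is the tangential part of $\sigma$, and $|X|^2=w^2-1-\psi^2$. By \eqref{eq:bdry}, the normal component of $AX-HX$ equals $X\cdot D\psi-SX\cdot X$. This is non-positive outside $\Gamma_\psi$, and at most $C-w^2/(2\Lambda)$ on $\Gamma_\psi$. Finally,
\[
|D(\varphi^2)\cdot(AX-HX)|\le C|\varphi|\norm{\nabla\varphi}(\norm A+|H|).
\]
The divergence theorem for $\varphi^2(AX-HX)$ and Young's inequality give \eqref{eq:reilly}.

Next, test the equation with $\varphi^2u$. Since $\norm\sigma\le1$,
\[
\int_\Omega\varphi^2(w-v)\le C\int_\Omega\big(|\varphi|\norm{\nabla\varphi}+\varphi^2|H|\big)+C\int_{\Gamma_\psi}\varphi^2.
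\]
If $W\ge4$, then $w-v\ge W/4$ on $\{\varphi\ne0\}$. Multiplying by $W$ and using Young's inequality, we find
\[
W^2\int_\Omega\varphi^2\le CJ(\varphi)+CW\int_{\Gamma_\psi}\varphi^2.
\]
Insert this in \eqref{eq:reilly}. For large $W$, the boundary terms on the right are absorbed by the one on the left.
\end{proof}

\subsection{A modified volume density}
On $\cO\cap\spt\chi$ define
\[
M\doteq P-2dS\ge0,\qquad\tau\doteq1-Mp\cdot p,\qquad Q\doteq w^2\tau=1+(\sigma\cdot n)^2+2d\,S\sigma\cdot\sigma.
\]
Fix a smooth, concave, non-decreasing function $h$ on $[1,\infty)$ with $h(t)=t$ for $t\le1+\Lambda^2$, and with $h$ equal to a constant $h_\infty$ for $t\ge2+\Lambda^2$. Then $1\le h\le h_\infty\le4\Lambda^2$. The function
\[
G\doteq v^2\big((1-\chi)h_\infty+\chi h(Q)\big)
\]
is smooth on $\cO$, and
\begin{equation}\label{eq:G}
v^2\le G\le4\Lambda^2v^2.
\end{equation}
It equals $h_\infty v^2$ outside the closed set
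\[
L\doteq\{x\in\cO\cap\spt\chi\ :\ Q(x)\le2+\Lambda^2\}.
\]
From $w^2=1+(\sigma\cdot n)^2+|P\sigma|^2$ and $S\ge\Lambda^{-1}P$ we obtain
\begin{equation}\label{eq:layer}
|p\cdot n|\le\frac Cw,\qquad d\le\frac C{w^2},\qquad\norm{Mp}\le\norm p+|p\cdot n|+Cd\le\frac Cw\qquad\text{on }L.
\end{equation}

\begin{lem}\label{lem:Z}
Let $F\doteq|H|+w\mathbf 1_L$. There is a smooth vector field $Z$ on $\cO$ such that
\begin{align}
\big\lVert Z+\tfrac w2\nabla G\big\rVert&\le\frac CwF&&\text{in }\Omega,\label{eq:Z1}\\
\div Z&\ge-\frac CwF\,(\norm A+F)&&\text{in }\Omega,\label{eq:Z2}\\
Z\cdot n&\le\Lambda\mathbf 1_{\Gamma_\psi}&&\text{on }\del\Omega.\label{eq:Z3}
\end{align}
\end{lem}
\begin{proof}
We construct one field for $v^2$ and one for $\tau$, and then combine them.

\emph{Step 1: the field for $v^2$.} Let $V_0\doteq Ap-Hp$. We have $\frac w2\nabla v^2=-Ap$ and $\tr(AD^2u)=w\tr(g^{-1}(D^2u)^2)\ge0$. Hence, by \eqref{eq:div},
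\begin{equation}\label{eq:V0}
\big\lVert V_0+\tfrac w2\nabla v^2\big\rVert\le\frac{|H|}w,\qquad\div V_0\ge-H\Delta u\ge-\frac Cw|H|\norm A.
\end{equation}
On $\del\Omega\setminus\Gamma_\psi$ the vector $p$ is tangent, so $V_0\cdot n=-Sp\cdot\sigma\le0$ by \eqref{eq:bdry}.

\emph{Step 2: the field for $\tau$.} On $\cO\cap\spt\chi$ let
\[
Y\doteq(Sp\cdot\sigma)\,n-(\sigma\cdot n)\,Sp,\qquad V\doteq AMp-HMp+Y.
\]
On the boundary, $Mp=Pp$ is tangent and $Y\cdot n=Sp\cdot\sigma$. So \eqref{eq:bdry} gives
\begin{equation}\label{eq:Vn}
V\cdot n=Pp\cdot D\psi\qquad\text{on }\del\Omega\cap\spt\chi.
\end{equation}
We claim that
\begin{equation}\label{eq:V}
\big\lVert V+\tfrac w2\nabla\tau\big\rVert\le\frac CwF,\qquad\div V\ge-\frac CwF\,(\norm A+F)\qquad\text{on }L.
\end{equation}

The tensor $\del_kS_{ij}$ is totally symmetric. Put $S'\doteq p_k\del_kS$, so that $|S'|\le C$. We have
\begin{equation}\label{eq:DM}
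\del_kM_{ij}=-S_{ik}n_j-n_iS_{jk}+2n_kS_{ij}-2d\,\del_kS_{ij}.
\end{equation}
Contracting with $p_ip_j$ gives
\[
-\tfrac w2D\tau=wD^2u\,Mp+Y-dw\,S'p.
\]
Now $Y\cdot p=0$, and hence $g^{-1}Y=Y$. It follows that
\[
V+\tfrac w2\nabla\tau=-HMp+dw\,g^{-1}S'p.
\]
By \eqref{eq:layer}, the $g$-norm of the right-hand side is at most $C|H|/w+Cdw^2\le CF/w$ on $L$. This is the first inequality in \eqref{eq:V}.

For the second one, \eqref{eq:DM} gives
\[
D(Mp)=MD^2u-(p\cdot n)S-n\otimes Sp+2\,Sp\otimes n-2dS'.
\]
Taking the trace and using $Sp\cdot n=0$ and \eqref{eq:layer}, we get $|\div(Mp)|\le C(\norm A+1)/w$ on $L$. Furthermore,
\begin{align*}
\tr\big(A\,D(Mp)\big)&=\tr(AMD^2u)-(p\cdot n)\tr(AS)-An\cdot Sp+2ASp\cdot n-2d\tr(AS'),\\
\div Y&=An\cdot Sp+wD^2u\,Sp\cdot n-ASp\cdot n-w(p\cdot n)\tr(D^2u\,S)+O(w).
\end{align*}
Here $O(w)$ collects the terms in which the derivative falls on $n$ or $S$. Adding the two lines and using \eqref{eq:div}, we find
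\begin{align*}
\div V={}&\tr(AMD^2u)+\big[ASp\cdot n-(p\cdot n)\tr(AS)\big]\\
&+\big[wD^2u\,Sp\cdot n-w(p\cdot n)\tr(D^2u\,S)\big]-2d\tr(AS')-H\div(Mp)+O(w).
\end{align*}
The first term equals $w\tr(g^{-1}D^2u\,M\,D^2u)$ and is non-negative. The first bracket is linear in $A$ and vanishes on every matrix of the form $p\otimes b$. So the term of \eqref{eq:A} containing $w^3$ drops out, and the two brackets are equal. Each is bounded by $Cw|D^2u|\le C\norm A$. Finally, $d|\tr(AS')|\le Cdw\norm A\le C\norm A$ on $L$. Altogether,
\[
\div V\ge-C\Big(\norm A+w+\frac{|H|(\norm A+1)}w\Big)\qquad\text{on }L.
\]
Since $F=|H|+w$ on $L$, this proves \eqref{eq:V}.

\emph{Step 3: combining the fields.} With $h$ and its derivatives evaluated at $Q$, set
\[
\alpha\doteq(1-\chi)h_\infty+\chi(h-Qh'),\qquad\beta\doteq\chi h',\qquad Z\doteq\alpha V_0+\beta V.
\]
The coefficients $\alpha,\beta$ are bounded. They are non-negative, because $h'\ge0$ and $t\mapsto h(t)-th'(t)$ is non-decreasing and vanishes at $t=1$. Outside $L$ we have $Z=h_\infty V_0$ and $G=h_\infty v^2$, so \eqref{eq:Z1} and \eqref{eq:Z2} follow there from \eqref{eq:V0}.

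On $L$ we use the identity
\[
DG=\alpha Dv^2+\beta D\tau+v^2(h-h_\infty)D\chi.
\]
Together with \eqref{eq:V0}, \eqref{eq:V} and $\norm{\nabla\chi}\le\Lambda w$, it gives \eqref{eq:Z1}. Next,
\[
\div Z=\alpha\div V_0+\beta\div V+D\chi\cdot\big((h-Qh'-h_\infty)V_0+h'V\big)+\chi h''\,DQ\cdot(V-QV_0).
\]
The first two terms satisfy the required bound. So does the third, since $|V_0|+|V|\le C(\norm A+F)$ and $F\ge w$ on $L$. For the last one, the relation $\tau=v^2Q$ and \eqref{eq:V0}, \eqref{eq:V} give
\[
V-QV_0=-\frac1{2w}\nabla Q+E,\qquad\norm E\le\frac CwF.
\]
Since $h''\le0$,
\[
h''\,DQ\cdot(V-QV_0)\ge|h''|\Big(\frac{\norm{\nabla Q}^2}{2w}-\norm{\nabla Q}\norm E\Big)\ge-\frac w2|h''|\norm E^2\ge-\frac CwF^2.
\]
This proves \eqref{eq:Z2}.

On $\del\Omega\cap\spt\chi$ we have $Q=1+\psi^2\le1+\Lambda^2$. Hence $Z=(1-\chi)h_\infty V_0+\chi V$ on $\del\Omega$. As $\chi=1$ on $\Gamma_\psi$, Step 1 and \eqref{eq:Vn} give \eqref{eq:Z3}.
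\end{proof}

\subsection{Gradient estimates for the capillary problem}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
Let $W\doteq(\min_{\cO}G)^{-1/2}$. By \eqref{eq:G} we have $w\le2\Lambda W$. It suffices to bound $W$, since the bound on $D^2u$ then follows from \eqref{eq:reilly} with $\varphi=1$. We may assume $W\ge W_0$. Put
\[
f\doteq2-W^2G,\qquad E_k\doteq\{x\in\cO:f(x)>k\},\qquad\varphi_k\doteq(f-k)_+\qquad(0\le k<1).
\]
Then $\max f=1$ and $0\le\varphi_k\le1$. By \eqref{eq:G}, $w\ge W/2$ on $E_0$. So \eqref{eq:stab} applies to every $\varphi_k$, and \eqref{eq:energy} gives
\begin{equation}\label{eq:small}
|E_0|\le C/W.
\end{equation}

\emph{Step 1: an energy inequality on level sets.} Write $\varphi=\varphi_k$. On $E_k$ we have $\nabla G=-W^{-2}\nabla\varphi$, so \eqref{eq:Z1} yields
\[
Z\cdot D\varphi\ge\frac w{2W^2}\norm{\nabla\varphi}^2-\frac CwF\norm{\nabla\varphi}.
\]
Apply the divergence theorem to $\varphi Z$, use \eqref{eq:Z2} and \eqref{eq:Z3}, and multiply by $W$. Since $w\ge W/2$ on $E_k$, the result is
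\[
\int_\Omega\norm{\nabla\varphi}^2\le C\int_{E_k}F\big(\norm{\nabla\varphi}+\varphi\norm A+F\big)+CW\int_{\Gamma_\psi}\varphi.
\]
For every $\eps>0$, the right-hand side is at most
\[
\eps\Big(\int_\Omega\norm{\nabla\varphi}^2+\int_\Omega\varphi^2\norm A^2+W^2\int_{\Gamma_\psi}\varphi^2\Big)+C_\eps\Big(\int_{E_k}F^2+\Haus^{m-1}(E_k\cap\del\Omega)\Big).
\]
Using \eqref{eq:stab} and $\varphi^2H^2\le F^2\mathbf 1_{E_k}$, and taking $\eps$ small, we deduce
\[
\int_\Omega|D\varphi|^2\le\int_\Omega\norm{\nabla\varphi}^2\le C\int_{E_k}F^2+C\Haus^{m-1}(E_k\cap\del\Omega).
\]
By \eqref{eq:layer}, there is a constant $C_1$ such that $d\le C_1W^{-2}$ on $E_0\cap L$. Define a measure on $\cO$ by
\[
\mm\doteq\big(1+H^2+W^2\mathbf 1_{\{d\le C_1W^{-2}\}}\big)\,dx+\Haus^{m-1}|_{\del\Omega}.
\]
We have shown that
\begin{equation}\label{eq:cacc}
\norm{\varphi_k}^2_{W^{1,2}(\Omega)}\le C\,\mm(E_k)\qquad(0\le k<1).
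\end{equation}

\emph{Step 2: a Sobolev inequality for $\mm$.} By H\"older's inequality and \eqref{eq:trace}, every Lipschitz $\eta$ satisfies
\begin{equation}\label{eq:m1}
\int|\eta|\,d\mm\le C\norm\eta_{L^{q/(q-2)}(\Omega)}+C\norm\eta_{W^{1,1}(\Omega)},
\end{equation}
with $C$ independent of $W$. In particular $\mm(\cO)\le C$. Since $q>m$, we can fix $s>2$ such that both $sq/(q-2)$ and $2s-2$ are smaller than $2m/(m-2)$, read as $\infty$ if $m=2$. Taking $\eta=\varphi_k^s$ in \eqref{eq:m1} and using the Cauchy--Schwarz and Sobolev inequalities, we get $\int\varphi_k^s\,d\mm\le C\norm{\varphi_k}^s_{W^{1,2}(\Omega)}$. Combined with \eqref{eq:cacc}, this gives
\[
(l-k)^s\,\mm(E_l)\le C\,\mm(E_k)^{s/2}\qquad(0\le k<l<1).
\]

\emph{Step 3: iteration.} Let $k_j\doteq\frac34-2^{-j-2}$ and $a_j\doteq\mm(E_{k_j})$ for $j\ge0$. Then $a_{j+1}\le C2^{sj}a_j^{s/2}$. As $s/2>1$, there is a constant $\eps_0>0$ such that $a_0\le\eps_0$ implies $a_j\to0$. However, $a_j\ge|E_{3/4}|>0$ for all $j$, because $f$ is continuous with maximum $1$. Hence $a_0=\mm(E_{1/2})>\eps_0$.

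On the other hand, $\norm{\varphi_0}_{W^{1,2}(\Omega)}\le C$ by \eqref{eq:cacc}, and $\varphi_0$ vanishes outside $E_0$. So \eqref{eq:m1} gives
\[
\eps_0<\mm(E_{1/2})\le2\int\varphi_0\,d\mm\le C|E_0|^{1-2/q}+C|E_0|^{1/2}.
\]
By \eqref{eq:small}, this bounds $W$.
\end{proof}

\section{Existence and non-existence theorems}

\subsection{Existence of classical solutions}
We use the following case of Lieberman's theorem \cite[Theorem 2]{Li}. Let $\Omega$ be a bounded $C^{1,1}$ domain, and let $a\in C^1(\R^m;\R^m)$ have bounded and uniformly positive definite derivative. Let $\rho$ be bounded and $\psi$ Lipschitz. Then every bounded weak solution of
\[
-\div a(Du)=\rho\ \text{ in }\Omega,\qquad a(Du)\cdot n=\psi\ \text{ on }\del\Omega
\]
belongs to $C^{1,\lambda}(\cO)$ for some $\lambda\in(0,1)$. The exponent and the norm are controlled by $\Omega$, the bounds on the data, and $\sup|u|$.

If $\Omega,a,\rho,\psi$ are smooth, bounds in every $C^k(\cO)$ follow in the usual way. After flattening the boundary, tangential difference quotients of $u$ solve linear conormal problems in divergence form with $C^{0,\lambda}$ coefficients. Schauder estimates bound them in $C^{1,\lambda}$, the equation gives the remaining second derivative, and one iterates.

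\begin{thm}\label{thm:classical}
Let $\Omega$ be smooth, bounded and convex. Under Assumption \ref{ass} and \eqref{eq:comp}, problem \eqref{eq:problem} has a solution $u\in C^\infty(\cO)$ with $|Du|<1$ on $\cO$.
\end{thm}
\begin{proof}
Let $\mathcal U$ be the set of zero-mean $u\in C^{2,1/2}(\cO)$ with $|Du|<1$ on $\cO$. The map $\Phi(u)\doteq(-\div\sigma,\sigma\cdot n)$ is $C^1$ from $\mathcal U$ to the Banach space of compatible pairs in $C^{0,1/2}(\cO)\times C^{1,1/2}(\del\Omega)$. Let $T$ be the set of $t\in[0,1]$ with $(t\rho,t\psi)\in\Phi(\mathcal U)$. Clearly $0\in T$.

The differential of $\Phi$ at $u$ is
\[
\eta\mapsto\big(-\div(wg^{-1}D\eta),\ wg^{-1}D\eta\cdot n\big).
\]
By the linear theory of the conormal problem, it is an isomorphism from zero-mean functions onto compatible pairs. So $T$ is open.

The solutions corresponding to $t\in T$ are smooth by elliptic regularity. By Theorem \ref{thm:apriori}, they satisfy $|Du|\le1-\theta$ with $\theta>0$ independent of $t$. The map $z\mapsto z/\sqrt{1-|z|^2}$ agrees on $\{|z|\le1-\theta\}$ with a smooth field $a$ as above. Hence these solutions are bounded in $C^3(\cO)$, and $T$ is closed. Thus $1\in T$.
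\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The measure $\mu=\rho\,dx+\psi\,\Haus^{m-1}|_{\del\Omega}$ vanishes on $\Haus^{m-1}$-null sets. So existence in (i) follows from Theorem \ref{thm:measure}, and uniqueness was shown in Section \ref{sec:var}. We prove (ii), assuming as we may that $q<\infty$ and $0\in\Omega$.

\smallskip\noindent\emph{Step 1: approximating the domain.} The gauge $\mathsf g(x)\doteq\inf\{t>0:x\in t\Omega\}$ is convex and Lipschitz on $\R^m$. Near $\Gamma$ it is of class $C^3$, with non-zero gradient. Let $\mathsf g_j$ be its convolution with a radial mollifier at scale $1/j$, and put $\Omega_j\doteq\{\mathsf g_j<1\}$. Since $\mathsf g\le\mathsf g_j\le\mathsf g+C/j$, for large $j$ the domain $\Omega_j$ is smooth and convex, and
\[
(1-C/j)\Omega\subseteq\Omega_j\subseteq\Omega.
\]
Moreover, $\del\Omega_j\to\del\Omega$ in $C^3$ in a neighbourhood of $\Gamma$. By the tubular neighbourhood theorem, there is a smaller open neighbourhood $O$ of $\Gamma$ in $\R^m$ such that, for all large $j$, the distance from $\del\Omega_j$ is smooth on $\overline{\Omega_j}\cap O$ and satisfies there the inequalities in Assumption \ref{ass}(3), with a constant independent of $j$. If $\Gamma$ is empty, take $O=\varnothing$.

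\smallskip\noindent\emph{Step 2: approximating the data.} Fix $\chi\in C_c^\infty(O;[0,1])$ equal to $1$ near $\Gamma$. Extend $\psi$ to a Lipschitz function on $\R^m$, and multiply it by a fixed cut-off which equals $1$ on $\Gamma$ and is supported in the interior of $\{\chi=1\}$. This does not change $\psi$ on $\del\Omega$. Let $\psi_j$ be the mollifications of this extension. For $\eta\in C(\cO)$,
\[
\int_{\del\Omega_j}\psi_j\eta\longrightarrow\int_{\del\Omega}\psi\eta.
\]
Let $\rho_j$ be the mollification of $\rho\mathbf 1_\Omega$ plus the constant which makes $(\rho_j,\psi_j)$ compatible on $\Omega_j$. By \eqref{eq:comp} these constants tend to zero, so $\rho_j\mathbf 1_{\Omega_j}\to\rho$ in $L^q(\Omega)$.

For large $j$, Assumption \ref{ass} holds for $(\Omega_j,\rho_j,\psi_j,\chi)$, with $\Lambda$ depending only on the quantities listed in (ii). Theorems \ref{thm:classical} and \ref{thm:apriori} provide zero-mean solutions $u_j$ with
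\[
\sup_{\Omega_j}w_{u_j}+\norm{D^2u_j}_{L^2(\Omega_j)}\le C.
\]

\smallskip\noindent\emph{Step 3: passing to the limit.} A subsequence of $\{u_j\}$ converges to some $\tilde u$, locally uniformly and weakly in $W^{2,2}_{\rm loc}(\Omega)$, with $Du_j\to D\tilde u$ a.e. Hence $w_{\tilde u}\le C$ and $\norm{D^2\tilde u}_{L^2(\Omega)}\le C$. By dominated convergence, \eqref{eq:weak} passes to the limit. So $\tilde u$ is a weak solution, and it differs from $u$ by a constant. \qed

\subsection{Non-convex domains}
Let $m=2$ and $\rho=0$, and let $\Omega$ be simply connected. Then the stream function of $\sigma$ solves a Dirichlet problem for the minimal surface equation, for which the necessity of convexity is a theorem of Finn \cite{Fi}. Our argument works in every dimension and for $\psi=0$. It rests on the following inequality.

\begin{lem}\label{lem:poho}
Let $\Omega$ be a bounded $C^2$ domain containing the origin. There is a constant $C_\Omega$ such that every weak solution of \eqref{eq:problem} with $\rho\in C_c^\infty(\Omega)$ and $\psi=0$ satisfies
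\[
\int_\Omega w\le\int_\Omega|x||\rho|\,dx+C_\Omega.
\]
\end{lem}
\begin{proof}
Constants in this proof depend only on $\Omega$. The nearest point projection $\Pi$ onto $\cO$ is defined and Lipschitz near $\cO$, and its derivative has operator norm at most $1+C\dist(\cdot,\Omega)$. The function $u$ is $1$-Lipschitz with respect to length along curves in $\cO$. So $\bar u\doteq u\circ\Pi$ extends $u$, with $|D\bar u|\le1+C\dist(\cdot,\Omega)$ a.e.

For small $\eps>0$ put
\[
\lambda\doteq1-\eps,\qquad u_\eps(x)\doteq\bar u(\lambda x),\qquad\Omega'\doteq\{x\in\Omega:\lambda x\in\Omega\}.
\]
Then $|\Omega\setminus\Omega'|\le C\eps$ and $|\Omega\setminus\lambda\Omega'|\le C\eps$. Almost everywhere in $\Omega'$, \eqref{eq:fenchel} gives $\sigma\cdot Du_\eps\le\lambda\big(w(x)-v(\lambda x)\big)$. In $\Omega\setminus\Omega'$ we have $\sigma\cdot Du_\eps\le\lambda(1+C\eps)w$. Testing the equation with $u-u_\eps$, we obtain
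\[
\int_\Omega\rho(u-u_\eps)\ge\eps\int_\Omega w-\int_\Omega v+\lambda^{1-m}\int_{\lambda\Omega'}v-C\eps\int_{\Omega\setminus\Omega'}w.
\]
Since $0\le v\le1$, the two integrals of $v$ contribute at least $-C\eps$ in total. Since $\rho$ has compact support, the left-hand side is at most $\eps\int|x||\rho|$ for small $\eps$. Divide by $\eps$ and let $\eps\to0$. The last integral tends to zero because $w\in L^1(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonconvex}]
Let $d_\Omega$ be the length distance in $\Omega$. If it coincided with the Euclidean distance, then $\cO$ would be convex, and so would its interior $\Omega$. After a translation, we can thus find $0,b\in\Omega$ and $r>0$ with
\[
d_\Omega(0,b)>|b|+4r,\qquad B_r(0)\cup B_r(b)\Subset\Omega.
\]
Take $0\le\phi\in C_c^\infty(B_r(0))$ with integral $1$, and set $\rho(x)\doteq t\big(\phi(x-b)-\phi(x)\big)$ for $t>0$. Suppose that a weak solution exists. The function $\zeta\doteq d_\Omega(0,\cdot)$ is Lipschitz with $|D\zeta|\le1$. Testing with $\zeta$ and applying Lemma \ref{lem:poho}, we get
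\[
t\big(d_\Omega(0,b)-2r\big)\le\int_\Omega\rho\zeta=\int_\Omega\sigma\cdot D\zeta\le\int_\Omega w\le t\big(|b|+2r\big)+C_\Omega.
\]
This is false for large $t$.
\end{proof}

\appendix
\section{Optimality of the dimension in Theorem \ref{thm:measure}}

We adapt the examples of \cite[Theorems 1.7 and 1.9]{BIMM} to a Cantor family of light segments.

\begin{prop}\label{prop:example}
Let $m\ge3$ and $1<s<m-1$. There are a bounded convex domain $\Omega\subset\R^m$ and a finite signed measure $\mu$ on $\cO$ with $\mu(\cO)=0$, such that $|\mu|$ vanishes on $\Haus^s$-null sets and no weak solution with datum $\mu$ exists. The maximizer $u$ of $I_\mu$ satisfies $\Haus^s(\Light_u)>0$.
\end{prop}
\begin{proof}
Let $B$ be the unit ball of $\R^{m-1}$, and let $\Omega\doteq B\times(-1,1)$, with coordinates $(y,t)$. Take a self-similar Cantor set $K\subset B$ of dimension $s-1$, with its natural probability measure $\nu$. Then
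\[
\nu(B_r(y))\le Cr^{s-1},\qquad|\{\dist(\cdot,K)<r\}|\le Cr^{m-s}\qquad(0<r<1).
\]
Let $\delta(y)$ be a regularized distance from $K$ \cite[Chapter VI]{St}. It is comparable to $\dist(y,K)$ and smooth outside $K$, with $|D\delta|+\delta|D^2\delta|\le C$. Since $m-s>1$, we have $1/\delta\in L^1(B)$.

Put $f\doteq\eps\delta^2$ and $u(y,t)\doteq(1-f(y))t$. Then $1-|Du|^2=2f-f^2-t^2|Df|^2$ lies between $f$ and $2f$ if $\eps$ is small. For $y\notin K$,
\[
w\le C/\delta,\qquad|D^2u|\le C,\qquad|D_yu|+|D_yv^2|\le C\delta,\qquad|\del_tv^2|\le C\delta^2.
\]
So both $\rho\doteq-\div\sigma=-w\Delta u+\frac12w^3Dv^2\cdot Du$ and $\psi\doteq\sigma\cdot n$ are bounded by $C/\delta$, and they are integrable.

Multiply a test function by $\min\{1,(\dist(y,K)/r-1)_+\}$ and integrate by parts. Since $w|D_yu|\le C$, the term containing the derivative of the cut-off is $O(r^{m-s-1})$. Letting $r\to0$, we see that $u$ is a weak solution with datum $\mu_0\doteq\rho\,dx+\psi\,\Haus^{m-1}|_{\del\Omega}$. In particular, $\mu_0(\cO)=0$ and $u$ maximizes $I_{\mu_0}$.

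Now let $\mu_1\doteq\nu\otimes(t\,dt)$ on $K\times(-1,1)$, which has total mass zero. For $\zeta\in\Adm(\Omega)$,
\[
\int\zeta\,d\mu_1=\int_K\int_0^1t\big(\zeta(y,t)-\zeta(y,-t)\big)\,dt\,d\nu\le\int u\,d\mu_1,
\]
because $u(y,t)=t$ for $y\in K$. So $u$ also maximizes $I_\mu$ for $\mu\doteq\mu_0+\mu_1$. A weak solution with datum $\mu$ would equal $u$ up to a constant, which is impossible since $\mu\neq\mu_0$.

Finally, $|\mu_1|(B_r(x))\le Cr^s$, so $|\mu_1|$ and $|\mu|$ vanish on $\Haus^s$-null sets. As $\mu_1$ is carried by $K\times[-1,1]\subseteq\Light_u$, we also have $\Haus^s(\Light_u)>0$.
\end{proof}

\begin{thebibliography}{CHMX}

\bibitem[BS]{BS} R. Bartnik and L. Simon, \emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. 87 (1982), 131--152.

\bibitem[BDP]{BDP} D. Bonheure, P. d'Avenia and A. Pomponio, \emph{On the electrostatic Born--Infeld equation with extended charges}, Comm. Math. Phys. 346 (2016), 877--906.

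\bibitem[BI]{BI} D. Bonheure and A. Iacopetti, \emph{A sharp gradient estimate and $W^{2,q}$ regularity for the prescribed mean curvature equation in the Lorentz--Minkowski space}, Arch. Ration. Mech. Anal. 247 (2023).

\bibitem[BIMM]{BIMM} J. Byeon, N. Ikoma, A. Malchiodi and L. Mari, \emph{Existence and regularity for prescribed Lorentzian mean curvature hypersurfaces, and the Born--Infeld model}, Ann. PDE 10 (2024); arXiv:2112.11283.

\bibitem[CFM]{CFM} L. Caffarelli, M. Feldman and R. McCann, \emph{Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs}, J. Amer. Math. Soc. 15 (2002), 1--26.

\bibitem[CHMX]{CHMX} L. Chen, D.-D. Hu, J. Mao and N. Xiang, \emph{Translating surfaces of the non-parametric mean curvature flow in Lorentz manifold $M^2\times\R$}, arXiv:1804.10864.

\bibitem[CM]{CM} A. Cianchi and V. Maz'ya, \emph{Global Lipschitz regularity for a class of quasilinear elliptic equations}, Comm. Partial Differential Equations 36 (2011), 100--133.

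\bibitem[DM]{DM} C. De Filippis and G. Mingione, \emph{Light rays of Lorentzian graphs and the Born--Infeld model}, arXiv:2609.25449.

\bibitem[Fi]{Fi} R. Finn, \emph{Remarks relevant to minimal surfaces, and to surfaces of prescribed mean curvature}, J. Analyse Math. 14 (1965), 139--160.

\bibitem[Gr]{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem[Ha]{Ha} A. Haarala, \emph{The electrostatic Born--Infeld equations with integrable charge densities}, preprint, 2020.

\bibitem[Li]{Li} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem[M1]{M1} L. Maniscalco, \emph{Free boundary space-like graphs with prescribed mean curvature}, arXiv:2608.00887.

\bibitem[M2]{M2} L. Maniscalco, \emph{Spacelike graphs with prescribed mean curvature and capillary boundary datum}, arXiv:2611.37745.

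\bibitem[Sa]{Sa} F. Santambrogio, \emph{Absolute continuity and summability of transport densities: simpler proofs and new estimates}, Calc. Var. Partial Differential Equations 36 (2009), 343--354.

\bibitem[St]{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
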